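\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{{\sf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newtheorem{Th}{Theorem}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[Th]{Remark}

\title{Optimal spectral estimates for the Gram matrix of mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Gram matrix $W^*W$ of $n$ independent vectors of dimension $p$, divided into $k$ classes with second moment matrices $\Sigma_1,\ldots,\Sigma_k$. Benaych-Georges and Couillet constructed a deterministic equivalent $\mu$ of its spectral distribution. They showed that the eigenvalues approach its support and, under a non degeneracy hypothesis, that it has a continuous density. We prove sharp forms of these results with no assumption on $n$, $p$, $k$ or the matrices $\Sigma_a$. First, the Kolmogorov distance to $\mu$ is $O(\frac kn\log\frac{2n}k)$, under a mere variance bound on quadratic forms of the vectors. Second, away from zero, $\mu$ always has a $1/3$-H\"older density, with explicit bounds involving only $p/n$. Third, for Gaussian vectors, we prove exact separation of the eigenvalues. In the usual proportional regime, with $k$ fixed, they all lie within $O(\sqrt{\log n/n})$ of the support.
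\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $W=[w_1,\ldots,w_n]$ be a $p\times n$ matrix whose independent columns come from $k$ populations with different covariances. The spectrum of $W^*W$ governs, among other things, the behavior of kernel spectral clustering \cite{CB}. Benaych-Georges and Couillet \cite{BC} considered centered Gaussian columns with covariances $C_a/p$, where $k$ is fixed, the $C_a$ are bounded, and $n$, $p$ and the class sizes are of the same order. We call this the \emph{proportional regime}. Their Theorem~1 provides a deterministic measure $\mu$ with three properties:
\begin{itemize}
\item the empirical spectral distribution is asymptotically $\mu$;
\item the eigenvalues approach $\operatorname{supp}\mu\cup\{0\}$;
\item if $C_1,\ldots,C_k,I_p$ are positive definite and linearly independent, then $\mu$ has a continuous density away from zero.
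\end{itemize}
No rate is given, and the authors expected that the last hypothesis could be weakened \cite[Rem.~2]{BC}. Here we obtain the optimal rates for fixed $k$ and the optimal regularity, for arbitrary covariances.

Much is known on each question. Global laws for dependent coordinates and for mixtures are in \cite{BZ,LC,De}. Optimal local laws are proved for $k=1$ in \cite{KY,FMPW,MM} and for variance profiles in \cite{AEK17,Alt}. They lose a factor $n^\eps$, require concentration with overwhelming probability, and assume regularity of $\mu$ or primitivity of the profile. They also control resolvent entries, which we do not. The Kolmogorov rate $n^{-1}\log^Cn$ is known for the Marchenko--Pastur law with subexponential entries \cite{GT}, and for Dyson Brownian motion from arbitrary initial data \cite{HL}. The exact order $n^{-1}\log n$ is known for Wigner matrices \cite{BLZ} and for the Laguerre unitary ensemble \cite{LY}. To our knowledge, under a fourth moment assumption it is new even for $k=1$ and scalar covariance.

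Absence of outliers and exact separation at macroscopic distance are studied in \cite{BS,KA,ZZXS}, and at the optimal scale in \cite{KY,AEKS} under regularity or flatness conditions. Without such conditions, the best bound we know is that of \cite{BBvH,BCSvH}. It holds for any $k$ and gives $n^{-1/4}\log^{3/4}n$ in the proportional regime. Continuity of the density for $k=1$ is due to \cite{SC}. H\"older estimates are known for free convolution with a semicircle \cite{Bi}, and for Dyson equations under primitivity, flatness or irreducibility assumptions \cite{AEK19,Alt,AEK20,HSX}.

Our main tool avoids any stability analysis of the fixed point equation. We view the error on the log-determinant as a function of $k$ complex shifts, and integrate the exponential of its imaginary part against an explicit weight. This integral is almost a supermartingale when columns are added one by one. The idea is related to the method of characteristics \cite{HL,vSW}, to the comparison principle of \cite{BDLL}, and to the rank one updates of \cite{BSS,CT}. We also borrow the matrix $F$ of Section~\ref{sec:dens} from \cite{AEK19}, and the idea of a moving barrier in Section~\ref{sec:sep} from \cite{BSS,AH}.

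\subsection{Model presentation}
The integers $p,k,n_1,\ldots,n_k\ge1$ are arbitrary. We set $n=\sum_an_a$ and $N=n+p$. The columns $w_1,\ldots,w_n\in\C^p$ are independent. Column $i$ has a class $a(i)$, and class $a$ contains $n_a$ columns. We assume that there are matrices $\Sigma_a$ and a number $\kappa$ such that, for $a=a(i)$ and every Hermitian $A$,
\begin{equation}\label{hyp}
\E\, w_iw_i^*=\Sigma_a,\qquad \Var(w_i^*Aw_i)\le\kappa\tr(A\Sigma_aA\Sigma_a).
\end{equation}
Real Gaussian vectors, \emph{with any mean}, satisfy \eqref{hyp} with $\kappa=2$. In \cite{BC}, $\Sigma_a=C_a/p$. The condition also holds for $w_i=\Sigma_a^{1/2}\xi$, where $\xi$ has independent standardized entries with fourth moments at most $\kappa$, and $\kappa\ge2$.

Let $\C^+=\{\Im z>0\}$. By \cite[Prop.~3]{BC}, there are unique compactly supported probability measures $\nu_a$ on $\R_+$ whose Stieltjes transforms $g_a(z)=\int(\lambda-z)^{-1}\nu_a(\ud\lambda)$ satisfy
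\begin{equation}\label{sys}
-\frac1{g_a(z)}=z-\tr\Sigma_a\Big(I_p+\sum_bn_bg_b(z)\Sigma_b\Big)^{-1},\qquad z\in\C^+.
\end{equation}
(Our $g_a$ is their $c_0g_a$. The Hermitian case reduces to the real one on replacing $\Sigma_a$ by half its $2p\times2p$ real form and $n_a$ by $2n_a$.) We put $\mu=\sum_a\frac{n_a}n\nu_a$, with Stieltjes transform $m_\mu$ and support $\cS$. We denote by $\hat\mu$ the empirical distribution of the eigenvalues of $W^*W$, and set $\sigma^2=\max_a\|\Sigma_a\|$. The letter $C$ denotes universal constants, and $C_\kappa$ constants depending only on $\kappa$.

\subsection{Main results}

\begin{Th}\label{main}
Let $r\ge0$.

{\rm(i)} With probability at least $1-e^{-r}$,
\[
\sup_{x\in\R}\big|\hat\mu((-\infty,x])-\mu((-\infty,x])\big|\le C_\kappa\,\frac{k\log(2n/k)+r}{n}.
\]

{\rm(ii)} The function $m_\mu$ extends continuously to $\overline{\C^+}\setminus\{0\}$. On $(0,\infty)$, $\mu$ has the density $\rho=\frac1\pi\Im m_\mu$, and for $0<x<x'$,
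\[
\rho(x)\le\frac1{\pi x}\sqrt{\frac pn},\qquad |\rho(x')-\rho(x)|\le41\Big(1+\frac pn\Big)\frac{(x'-x)^{1/3}}{x^{4/3}}.
\]

{\rm(iii)} If the columns are real centered Gaussian vectors, then with probability at least $1-e^{-r}$, every eigenvalue $\lambda$ of $W^\T W$ satisfies
\[
\dist\big(\sqrt\lambda,\sqrt{\cS}\big)\le C\sigma\sqrt{k(k\log N+r)}.
\]
\end{Th}

In the proportional regime, (i) and (iii) give the almost sure rates $\log n/n$ and $\sqrt{\log n/n}$, and the point $0$ no longer has to be added to $\cS$. Integrating by parts, (i) also bounds $|m_{\hat\mu}(z)-m_\mu(z)|$ by $C_\kappa(k\log(2n/k)+r)/(n\Im z)$, simultaneously for all $z\in\C^+$. This averaged local law includes cusps, small gaps and the hard edge.

\begin{rem}[Sharpness]
For $k=1$, the order $\log n/n$ in (i) is attained by square complex Gaussian matrices \cite{LY}. Next take real centered Gaussian columns with $n_a=m$, and let the $\Sigma_a$ be mutually orthogonal rank one projections. The nonzero singular values are then $k$ independent $\chi_m$ variables, whereas $\max\sqrt\cS=\sqrt m+1$. Since $\p(\chi_m\ge\sqrt m+1+t)\ge C^{-1}e^{-Ct^2}$, both the order $k/n$ in (i) and the term $\sigma\sqrt r$ in (iii) are necessary. The first bound in (ii) is attained by the Marchenko--Pastur law. The exponent $1/3$ is attained at cusps, which already occur for $k=1$ \cite{HHN}.
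\end{rem}

\begin{rem}[Limits]
We do not claim that the logarithm in (i) is needed for all intermediate values of $k$. Part (iii) is proved for Gaussian columns only, and its dependence on $k$ is probably not optimal.
\end{rem}

The three parts rest on the following three propositions, in the same order.

\begin{propo}[Logarithmic potential]\label{P1}
For every $z\in\C^+$ and $r\ge0$, with probability at least $1-e^{-r}$,
\[
n\Big|\int\arg(\lambda-z)\,(\hat\mu-\mu)(\ud\lambda)\Big|\le C_\kappa\big(k\log(2n/k)+r\big).
\]
\end{propo}

\begin{propo}[Bounds on the functions $g_a$]\label{P2}
For every $z\in\C^+$,
\[
\sum_an_a|1+zg_a(z)|^2\le p,\qquad \sum_an_a|g_a'(z)|\le18N|z|^{-4/3}(\Im z)^{-2/3}.
\]
\end{propo}

For $x\in(0,\infty)\setminus\sqrt\cS$, set $\vartheta_a(x)=xg_a(x^2)$ and
\[
\delta=\dist(x,\sqrt\cS\cup\{0\}),\qquad
\gamma=\min_a\min\Big\{\frac{\vartheta_a'(x)}{\vartheta_a(x)^2},\,1+k\sigma^2n_a\vartheta_a'(x)\Big\}.
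\]

\begin{propo}[Exact separation]\label{P3}
Suppose that the columns are real centered Gaussian vectors. Then $\gamma\ge1$ and $n\mu((x^2,\infty))$ is an integer. If
\[
\delta\ge\sigma/N\qquad\text{and}\qquad\delta^2\gamma\ge Ck\sigma^2(k\log N+r),
\]
then with probability at least $1-3e^{-r}$, $x^2$ is not an eigenvalue of $W^\T W$ and exactly $n\mu((x^2,\infty))$ eigenvalues exceed $x^2$.
\end{propo}

The factor $\gamma$ adapts the scale to the edge. In the proportional regime with $\sigma^2\asymp1/n$, near an edge where all the $\nu_a$ have square root behavior, $\gamma\asymp\delta^{-1/2}$. Separation then holds from the distance $C(\log n/n)^{2/3}$ on.

\section{Proofs: preliminary lemmas}

We write $\Im A=(A-A^*)/2\ii$ and use principal logarithms. If $Q=A^{-1}$ and $-\Im A\ge B\ge0$, then
\begin{equation}\label{ward}
QBQ^*\le\Im Q,\qquad Q^*BQ\le\Im Q,\qquad\|B^{1/2}QB^{1/2}\|\le1.
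\end{equation}
For non negative definite $\Sigma,\Sigma'$, we put $\langle\Sigma,\Sigma'\rangle_Q=\frac12\tr(\Sigma Q\Sigma'Q^*+\Sigma Q^*\Sigma'Q)$. This is symmetric in $\Sigma,\Sigma'$ and dominates $|\tr\Sigma Q\Sigma'Q|$.

\subsection{An extended system}\label{sec:ext}
For $t\in\R_+^k$, $y\in(\C^+)^k$ and a $p\times p$ matrix $Y$ with $\Im Y>0$, consider
\begin{equation}\label{ext}
M=\Big(\sum_a\frac{t_a\Sigma_a}{D_a}-Y\Big)^{-1},\qquad D_a=y_a+\tr\Sigma_aM,\qquad\Im M>0.
\end{equation}
By \cite[Th.~2.1]{HRS}, if $\mathcal L$ is a positive linear map on a unital $C^*$-algebra and $\Im Z>0$, then $-X^{-1}=Z+\mathcal L(X)$ has exactly one solution with $\Im X>0$. Applied to $X=(M,(-1/D_a)_a)$, this shows that \eqref{ext} has a unique solution.

Taking imaginary parts gives $\Im D_a>\sum_bt_b|D_b|^{-2}\langle\Sigma_a,\Sigma_b\rangle_M\Im D_b$. So the non negative matrix appearing here has spectral radius less than one. It dominates entrywise the Jacobian of the fixed point map for $D$. By the implicit function theorem, the solution is holomorphic in $(Y,y)$ and smooth in $t$ and in the $\Sigma_a$. Set
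\[
\bar\Phi(t,Y,y)=\tr\log M^{-1}+\sum_at_a\Big(\log D_a-1+\frac{y_a}{D_a}\Big).
\]
This expression is stationary in $D$ at the solution, hence
\begin{equation}\label{dPhi}
\ud\bar\Phi=-\tr(M\,\ud Y)+\sum_a\Big(\log D_a\,\ud t_a+\frac{t_a}{D_a}\,\ud y_a\Big).
\end{equation}
Let $t(j)$ count the classes of the first $j$ columns, and define
\[
\Phi_j(Y,y)=\tr\log\Big(\sum_{i\le j}\frac{w_iw_i^*}{y_{a(i)}}-Y\Big)+\sum_{i\le j}\log y_{a(i)},\qquad U_j=\Phi_j-\bar\Phi(t(j),\cdot,\cdot).
\]
Note that $U_0=0$.

\begin{lem}\label{link}
Let $z=v^2$ with $\Re v,\Im v>0$. At $Y=vI_p$ and $y_a=v$, we have $U_n=n\int\log(\lambda-z)(\hat\mu-\mu)(\ud\lambda)$.
\end{lem}

\begin{proof}
Both $g_a(z)$ and $zg_a(z)$ have non negative imaginary part, so $vg_a(z)\in\C^+$. By \eqref{sys}, the solution of \eqref{ext} is $-1/D_a=vg_a(z)$ and $M=-v^{-1}(I_p+\sum_bn_bg_b\Sigma_b)^{-1}$. Using \eqref{sys} again,
\begin{equation}\label{trM}
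-\partial_v\bar\Phi=\tr M-\sum_a\frac{n_a}{D_a}=2nv\,m_\mu(z)+\frac{n-p}v.
\end{equation}
Direct differentiation gives the same formula for $-\partial_v\Phi_n$, with $\hat\mu$ in place of $\mu$. Both sides of the claimed identity vanish as $v\to\infty$ along a ray.
\end{proof}

\subsection{A weight on the half-plane}
For $\zeta\in\C^+$ we write $h=\Im\zeta$. We identify a complex number $V$ with a vector of the plane, so that $V\cdot\nabla\Im U=\Im(VU')$ when $U$ is holomorphic. For $q\ge1$ and $L>0$, let
\[
\varpi_L(\zeta)=c_qL\,h^q\,|\zeta+\ii L|^{-q-3},
\]
where $c_q$ makes it a probability density on $\C^+$. On $(\C^+)^d$ we use the product $\varpi=\prod_a\varpi_{L_a}(\zeta_a)$.

\begin{lem}\label{weight}
{\rm(a)} Let $F\ge0$ and $V$ be bounded $\mathcal C^1$ functions on $\C^+$ with gradients $O(1/h)$. Then
\[
\int(V\cdot\nabla F)\,\varpi_L\le\int\Big(|\dv V|-q\frac{\Im V}h+(q+3)\frac{|V|}L\Big)F\,\varpi_L.
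\]
{\rm(b)} If $u$ is the imaginary part of a holomorphic function on $(\C^+)^d$, and $|\zeta_a|\le2L_a$ for all $a$, then
\[
e^{u(\zeta)}\le\prod_a\Big(\frac{C_qL_a}{h_a}\Big)^{q+2}\int e^u\varpi .
\]
\end{lem}

\begin{proof}
For (a), integrate by parts; the boundary terms vanish. For (b), the mean value property and Jensen's inequality bound $e^{u(\zeta)}$ by the average of $e^u$ over the polydisc of radii $h_a/2$. There, $\varpi_{L_a}\ge C_q^{-1}h_a^qL_a^{-q-2}$.
\end{proof}

\section{Proof of Proposition \ref{P1}}

\subsection{Adding the columns one by one}

\begin{lem}\label{key}
There is $q=q(\kappa)$ with the following property. Let $v\in\C^+$, $y\in(\C^+)^k$ and $L_a\ge n_a/\Im y_a$. Put $u_j(\zeta)=\Im U_j(vI_p+\sum_a\zeta_a\Sigma_a,y)$ for $\zeta\in(\C^+)^k$. Then, for $\theta=\pm1$,
\[
\E\int e^{\theta u_n}\varpi\le e^{\pi(q+3)k}.
\]
\end{lem}

\begin{proof}
Let $w=w_{j+1}$ have class $a$, and let $\E$ now denote expectation over $w$ alone. It suffices to prove
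\begin{equation}\label{step}
\E\int e^{\theta u_{j+1}}\varpi\le e^{\pi(q+3)/n_a}\int e^{\theta u_j}\varpi.
\end{equation}
We freeze all coordinates but $\zeta_a$. Primes and gradients refer to $\zeta_a$, and $h=\Im\zeta_a$. With $Y=vI_p+\sum_b\zeta_b\Sigma_b$, set
\[
Q=\Big(\sum_{i\le j}\frac{w_iw_i^*}{y_{a(i)}}-Y\Big)^{-1},\qquad X=y_a+w^*Qw,\qquad X_0=\E X,\qquad\ell=\E|X|.
\]
The determinant lemma gives $\Phi_{j+1}=\Phi_j+\log X$. (The branch is the right one, by continuity along $\lambda w$, $0\le\lambda\le1$.) For $s\in[0,1]$, let $t^s=(1-s)t(j)+s\,t(j+1)$, and let $D$ be the value of $D_a$ at $t^s$. Define
\[
u^s=\Im\big(\Phi_j+s\log X-\bar\Phi(t^s)\big),\qquad\alpha=\arg X,\qquad\beta=\arg D.
\]
The function $u^s$ interpolates between $u_j$ and $u_{j+1}$. By \eqref{dPhi}, for any $V\in\C$,
\begin{equation}\label{du}
\partial_su^s=\alpha-\beta,\qquad V\cdot\nabla u^s=\Im\big[V(D-X_0+sX'/X)\big].
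\end{equation}
In particular $|u^s|\le\pi n$, by induction on $j$. As $u^s$ is harmonic, its gradient is $O(1/h)$.

\emph{Step 1: moments of $X$.} By \eqref{hyp} and \eqref{ward},
\begin{equation}\label{var}
\E|X-X_0|^2\le\kappa\tr\Sigma_aQ\Sigma_aQ^*\le\kappa\,\frac{\Im X_0}h.
\end{equation}
Also $\Var(\Im X)\le\kappa(\tr\Sigma_a\Im Q)^2\le\kappa(\Im X_0)^2$, because $\Im Q\ge0$. Now $(\Im X)^3=\sin\alpha\cdot|X|\cdot(\Im X)^2$, so H\"older's inequality gives $(\Im X_0)^3\le\E\sin\alpha\cdot\ell\cdot(1+\kappa)(\Im X_0)^2$. That is,
\begin{equation}\label{sin}
\Im X_0/\ell\le(1+\kappa)\,\E\sin\alpha.
\end{equation}

\emph{Step 2: a velocity field.} The function
\[
\Theta(\alpha,\beta)=-\frac{\alpha-\beta}{\sin\frac{\alpha-\beta}2}\,e^{-\ii(\alpha+\beta)/2}
\]
is smooth on $[0,\pi]^2$ and satisfies
\[
|\Theta|\le\pi,\qquad\Im\Theta\ge\sin\alpha+\sin\beta,\qquad\Im(\Theta e^{\ii\beta})=-\Im(\Theta e^{\ii\alpha})=\alpha-\beta.
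\]
Take $V=\Theta(\alpha,\beta)/(\ell+|D|)$. Then $|V|\le\pi/\Im y_a\le\pi L_a/n_a$, and \eqref{du} becomes
\begin{equation}\label{transport}
\partial_su^s=V\cdot\nabla u^s+\frac\Gamma{\ell+|D|}-s\Im\frac{VX'}X,\qquad\Gamma=(\alpha-\beta)\ell+\Im(\Theta X_0).
\end{equation}
The maps $X$ and $D$ send $\C^+$ to itself, so $|X'|\le\Im X/h$ and $|D'|\le\Im D/h$ (see the appendix). Hence
\[
|\nabla\alpha|\le\frac{\sin\alpha}h,\qquad|\nabla\beta|\le\frac{\sin\beta}h,\qquad|\nabla\ell|\le\frac{\Im X_0}h,\qquad|\nabla|D||\le\frac{\Im D}h.
\]
It follows that $|VX'/X|+|\nabla V|\le C(\sin\alpha+\sin\beta+\Im X_0/\ell)/(h(\ell+|D|))$. With \eqref{sin}, we get
\begin{equation}\label{err1}
\E\big(|VX'/X|+|\dv V|\big)\le C_\kappa\,\E\Im V/h.
\end{equation}

\emph{Step 3: the term $\Gamma$.} We claim that
\begin{equation}\label{Gamma}
|\E\, e^{\theta s\alpha}\Gamma|\le C\,\E|X-X_0|^2/\ell.
\end{equation}
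If $\ell\ge2|X_0|$, then $\ell\le2\E|X-X_0|$, and \eqref{Gamma} follows from $|\Gamma|\le C\ell$. Otherwise, put $\alpha_0=\arg X_0$ and write
\[
e^{\theta s\alpha}\Gamma=e^{\theta s\alpha}(\alpha-\beta)(\ell-|X_0|)+|X_0|f(\alpha),\qquad f(\alpha)=e^{\theta s\alpha}\big(\alpha-\beta+\Im(\Theta(\alpha,\beta)e^{\ii\alpha_0})\big).
\]
Here $f(\alpha_0)=0$, and $f,f',f''$ are bounded by $C$. On all of $\C^+$, the functions $X\mapsto|X|$ and $X\mapsto|X_0|f(\arg X)$ differ from their first order Taylor polynomials at $X_0$ by at most $C|X-X_0|^2/|X_0|$. This is Taylor's formula when $|X-X_0|\le|X_0|/2$, and is trivial otherwise. The linear terms have mean zero, so both $\ell-|X_0|$ and $|X_0|\,|\E f(\alpha)|$ are at most $C\E|X-X_0|^2/|X_0|$. This proves \eqref{Gamma}. By \eqref{var} and \eqref{sin},
\begin{equation}\label{err2}
\frac{|\E\, e^{\theta s\alpha}\Gamma|}{\ell+|D|}\le C_\kappa\,\E\Im V/h.
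\end{equation}

\emph{Step 4: conclusion.} Write $F=e^{\theta u^s}=F_0e^{\theta s\alpha}$. The factor $F_0$ does not depend on $w$, and $e^{-\pi}\le e^{\theta s\alpha}\le e^\pi$. Multiply \eqref{transport} by $\theta F\varpi$, integrate, and use Lemma~\ref{weight}(a), \eqref{err1} and \eqref{err2}:
\[
\frac{\ud}{\ud s}\E\int F\varpi\le(C_\kappa-q)\,\E\int\frac{\Im V}hF\varpi+\frac{\pi(q+3)}{n_a}\,\E\int F\varpi.
\]
The constant $C_\kappa$ does not depend on $q$. Choosing $q\ge C_\kappa$ gives \eqref{step}.
\end{proof}

\subsection{Removing the shifts}
Fix $z=v^2$ as in Lemma~\ref{link}. For $\eps,\eta\in[0,\Lambda]^k$ and $\Im s\ge0$, put
\[
Y(s)=vI_p+s\sum_a\eps_a\Sigma_a,\qquad y_a(s)=v+s\eta_a.
\]
Let $\varphi(s)$ and $\bar\varphi(s)$ be the values of $\Phi_n$ and $\bar\Phi(t(n),\cdot,\cdot)$ at $(Y(s),y(s))$. Let $P_a=\Im\tr\Sigma_aM$ and $P_a'=n_a\Im(-1/D_a)$, evaluated at $s=\ii$. Since $P_a\le\Im D_a$, we have $P_aP_a'\le n_a$. By Brouwer's theorem, we can choose $\eps,\eta$ so that
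\[
\eps_a=\min(\Lambda,1/P_a),\qquad\eta_a=\min(\Lambda,1/P_a').
\]
The numbers $P_a\le\tr\Sigma_a/\Im v$ and $P_a'\le n_a/\Im v$ are bounded independently of $\Lambda$. So, for $\Lambda$ large, $\eps_a\eta_a\ge1/n_a$ for all $a$, whether or not a minimum equals $\Lambda$.

Take $L_a=n_a^2\eps_a\ge n_a/\eta_a$, and let $s\in\mathcal P=\{\ii,2\ii,\ii-1,\ii+1\}$. Lemma~\ref{key} with $y=y(s)$, and Lemma~\ref{weight}(b) at $\zeta=s\eps$, give
\[
\E\,e^{\pm\Im(\varphi-\bar\varphi)(s)}\le\exp\Big(C_\kappa\sum_a\log(2n_a)\Big)\le\exp\big(C_\kappa k\log(2n/k)\big).
\]
By Markov's inequality, with probability at least $1-e^{-r}$,
\[
K:=\max_{s\in\mathcal P}|\Im(\varphi-\bar\varphi)(s)|\le C_\kappa k\log(2n/k)+r.
\]

By \eqref{dPhi}, $\Im\bar\varphi'\le0$ and $-\Im\bar\varphi'(\ii)=\sum_a(\eps_aP_a+\eta_aP_a')\le2k$. Harnack's inequality then gives $\Im\bar\varphi(\ii-1)-\Im\bar\varphi(\ii+1)\le Ck$. The same difference for $\varphi$ is therefore at most $Ck+2K$. We also have $\Im\varphi'\le0$, by \eqref{ward} and the identity
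\[
e^{\varphi(s)}=(-1)^n\det\begin{pmatrix}-Y(s)&W\\W^*&-\diag(y_{a(i)}(s))\end{pmatrix}.
\]
Lemma~\ref{desmooth} of the appendix, applied to $\varphi$ and to $\bar\varphi$, yields $|\Im(\varphi-\bar\varphi)(0)|\le C(k+K)$. By Lemma~\ref{link}, this is Proposition~\ref{P1}.\qed

\section{Proof of Proposition \ref{P2}}\label{sec:dens}

We index by columns: $g_i=g_{a(i)}(z)$ and $\Sigma_i=\Sigma_{a(i)}$. Set $b_i=zg_i$, $s_i=\Im g_i/|g_i|$ and $R=(I_p+\sum_jg_j\Sigma_j)^{-1}$. Define two symmetric $n\times n$ matrices by
\[
T_{ij}=g_ig_j\tr\Sigma_iR\Sigma_jR,\qquad F_{ij}=|g_i||g_j|\langle\Sigma_i,\Sigma_j\rangle_R\ge|T_{ij}|.
\]
Differentiating \eqref{sys}, and taking its imaginary part, we get
\[
(I-T)u=g\quad\text{for }u_i=g_i'/g_i,\qquad\qquad s=(\Im z)|g|+Fs.
\]
Here $|\cdot|$ acts entrywise. Since $2|\xi_i\xi_j|\le|\xi_i|^2s_j/s_i+|\xi_j|^2s_i/s_j$, the second identity shows that, for $\xi\in\C^n$,
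\begin{equation}\label{F}
|\xi|^\T F|\xi|\le\|\xi\|^2-\Im z\sum_i|\xi_i|^2|g_i|/s_i.
\end{equation}

Let $\lambda_1,\ldots,\lambda_p$ be the eigenvalues of $R\sum_j\xi_jg_j\Sigma_j$. The nonzero ones are also those of the block matrix $[(\xi_ig_i)^{1/2}(\xi_jg_j)^{1/2}\Sigma_i^{1/2}R\Sigma_j^{1/2}]_{i,j}$, whose squared Frobenius norm is $|\xi|^\T F|\xi|$. By \eqref{sys} and Schur's inequality,
\begin{equation}\label{three}
\sum_l\lambda_l=\sum_j\xi_j(1+b_j),\qquad\sum_l\lambda_l^2=\xi^\T T\xi,\qquad\sum_l|\lambda_l|^2\le|\xi|^\T F|\xi|.
\end{equation}
Hence $|\sum_j\xi_j(1+b_j)|\le\sqrt p\,\|\xi\|$ for all $\xi$, which is the first claim. It implies that $\sum_j|b_j|\le n+\sqrt{np}\le3N/2$.

For $\xi\ge0$, \eqref{three} also gives
\[
\xi^\T(F-\Re T)\xi\ge2\sum_l(\Im\lambda_l)^2\ge\frac2p\Big(\sum_j\xi_j\Im b_j\Big)^2.
\]
For real $\xi$, apply this to its positive and negative parts, bound the cross terms by $|T_{ij}|\le F_{ij}$, and add \eqref{F}. Put $\eps=\Im z/|z|$ and $\tilde s_i=\Im b_i/|b_i|\ge0$. As $\arg g_i=\arg b_i-\arg z$, we have $s_i\le\tilde s_i+\eps$. We obtain
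\[
\cE(\xi):=\xi^\T(I-\Re T)\xi\ \ge\ \frac1p\Big(\sum_i|\xi_i||b_i|\tilde s_i\Big)^2+\sum_i\frac{\eps\,\xi_i^2|b_i|}{\tilde s_i+\eps}.
\]
Use the first term for the indices with $\tilde s_i>\eps^{1/3}$. For the others, use the second term and the Cauchy--Schwarz inequality. This gives
\[
\sum_i|b_i||\xi_i|\le\eps^{-1/3}(\sqrt p+\sqrt{3N})\sqrt{\cE(\xi)}\le3\eps^{-1/3}\sqrt{N\cE(\xi)}.
\]
Finally, let $S=\sum_i|g_i'|=\sum_i|g_i||u_i|$. Since $T$ is symmetric,
\[
\cE(\Re u)+\cE(\Im u)=\Re\,u^*(I-T)u=\Re\,u^*g\le S.
\]
Therefore $|z|S\le3\eps^{-1/3}\sqrt{2NS}$, which is the second claim.\qed

\section{Proof of Proposition \ref{P3}}\label{sec:sep}

The case $\sigma=0$ is trivial. Otherwise we rescale so that $k\sigma^2=1$. With $R=k\log N+r$, the hypotheses give $\delta^2\ge N^{-3}$ and $\delta^2\gamma\ge CR$.

\subsection{A Brownian interpolation}
Let $J=\{\pm1,\ldots,\pm k\}$ and $J_0=J\cup\{0\}$. On $\R^p\oplus\R^n$, let $A_a=\Sigma_a\oplus0$, and let $A_{-a}$ be the coordinate projection on the columns of class $a$. Put $A_0=I-\sum_{\alpha\in J}A_\alpha\ge0$. Let $W_t$ be the matrix Brownian motion with $W_1=W$, and let
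$H_t=\big(\begin{smallmatrix}0&W_t\\W_t^\T&0\end{smallmatrix}\big)$.
For symmetric $X$,
\begin{equation}\label{ito}
\begin{aligned}
\ud H\,X\,\ud H&=\sum_{\alpha\in J}\big(\tr(A_\alpha X)A_{-\alpha}+A_\alpha XA_{-\alpha}\big)\ud t,\\
(\tr X\ud H)^2&=2\sum_{\alpha\in J}\tr(A_\alpha XA_{-\alpha}X)\,\ud t.
\end{aligned}
\end{equation}
For $Z$ in the complex span of the $A_\alpha$ with $\Im Z>0$, let $\bM_t(Z)$ solve
\[
\bM^{-1}=-Z-t\sum_{\alpha\in J}m_{-\alpha}A_\alpha,\qquad m_\alpha=\tr A_\alpha\bM,\qquad\Im\bM>0.
\]
This is \eqref{ext} with $t_a=n_a$, with $t\Sigma_a$ in place of $\Sigma_a$, and with $\bM=M\oplus\diag(-1/D_{a(i)})$. The potential
\[
\bar\Omega_t=\tr\log\bM^{-1}+\frac t2\sum_Jm_\alpha m_{-\alpha}
\]
satisfies $\ud\bar\Omega=-\tr(\bM\,\ud Z)-\frac12\sum_Jm_\alpha m_{-\alpha}\,\ud t$.

Write $\bM(v)=\bM_1(vI)$ and $m_\alpha(v)=\tr A_\alpha\bM(v)$. The function $\bM(v)$ is the Stieltjes transform of a non negative matrix-valued measure of total mass $I$. By \eqref{trM}, the trace of this measure is the sum of $(p-n)\delta_0$ and of the images of $n\mu$ by $\lambda\mapsto\pm\sqrt\lambda$. So $\bM$ is holomorphic for $|v-x|<\delta$. Since $m_a=-1/\vartheta_a-x$ and $m_{-a}=n_a\vartheta_a$ at $x$, we have $\gamma=1+\min_Jm_\alpha'(x)\ge1$.

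Moreover, $\bar\Omega_1(vI)$ is the integral of $\log(\lambda-v)$ against the trace measure, as one sees by comparing derivatives and behavior at infinity. Taking imaginary parts and letting $v\to x$, we find that
\begin{equation}\label{index}
\bM(x)\text{ has exactly }n\mu((x^2,\infty))\text{ positive eigenvalues.}
\end{equation}

We shall follow the family
\[
Z_t(s)=(x+\delta s)I+(1-t)\sum_{\alpha\in J}m_{-\alpha}(x+\delta s)A_\alpha=xI+\sum_{\alpha\in J_0}\xi_\alpha(s)A_\alpha,
\]
where $\xi_0=\delta s$ and $\xi_\alpha=\delta s+(1-t)m_{-\alpha}(x+\delta s)$ for $\alpha\in J$. By uniqueness, $\bM_t(Z_t(s))=\bM(x+\delta s)$. We have $H_0-Z_0(s)=\bM(x+\delta s)^{-1}$ and $H_1-Z_1(0)=H_1-xI$. In view of \eqref{index}, it suffices to show that, with probability at least $1-3e^{-r}$, \emph{the matrix $H_t-Z_t(0)$ is invertible for all $t\in[0,1]$}.

Put $d_\alpha=\xi_\alpha'(0)$ and $B=Z_t'(0)=\sum_{J_0}d_\alpha A_\alpha$. The Stieltjes representation of $m_\alpha$ gives, for $|s|\le7/8$,
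\begin{equation}\label{comp}
\Im\xi_\alpha(s)\ge\tfrac14d_\alpha\Im s\quad(s\in\C^+),\qquad\tfrac14B\le Z_t'(s)\le64B\quad(s\in\R).
\end{equation}
We also have, for $\alpha\in J$,
\begin{equation}\label{omega}
\frac1{d_\alpha d_{-\alpha}}\le\omega(t):=\frac1{\delta^2(1+(1-t)(\gamma-1))^2},\qquad\int_0^1\omega=\frac1{\delta^2\gamma}.
\end{equation}
Let $G(s)=(H_t-Z_t(s))^{-1}$ and $\Delta_\alpha(s)=\tr A_\alpha(G(s)-\bM(x+\delta s))$. By \eqref{ward} and \eqref{comp}, $\|B^{1/2}G(s)B^{1/2}\|\le4/|\Im s|$ for $|s|\le7/8$. The same bound holds for $\bM(x+\delta s)$.

\subsection{A first bound}

\begin{lem}\label{rough}
There is a stopping time $\tau$ with $\p(\tau\le1)\le2e^{-r}$ such that, for $t<\tau$ and all non real $s$ with $|s|\le7/8$,
\[
\sum_{\alpha\in J_0}d_\alpha|\Delta_\alpha(s)|\le CR/|\Im s|^2.
\]
\end{lem}

\begin{proof}
We adapt Lemma~\ref{key} to continuous time. Let $\eps=\delta/(16N)$, $q=5$, and take all $L_\alpha$ equal to $L=16N^5\delta\ge N/\eps$. For $\zeta\in(\C^+)^{J_0}$, set
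\[
Z=(x+\ii\eps)I+\sum_{J_0}\zeta_\alpha A_\alpha,\qquad U=\tr\log(H_t-Z)-\bar\Omega_t(Z).
\]
Let $Q=(H_t-Z)^{-1}$ and $\hat m_\alpha=\tr A_\alpha Q$. Then $\partial_\alpha U=m_\alpha-\hat m_\alpha$, and \eqref{ito} gives
\[
\ud U=\tr(Q\,\ud H)+\sum_{\alpha\in J}\Big(V_\alpha\partial_\alpha U-\frac12\tr A_\alpha QA_{-\alpha}Q\Big)\ud t,\qquad V_\alpha=\frac{\hat m_{-\alpha}+m_{-\alpha}}2.
\]
Here $|V_\alpha|\le L$ and $\Im V_\alpha\ge0$, so $|\dv_\alpha V_\alpha|\le2\Im V_\alpha/h_\alpha$. By \eqref{ward}, both $|\tr A_\alpha QA_{-\alpha}Q|$ and $\tr A_\alpha\Im Q\,A_{-\alpha}\Im Q$ are at most $2\Im V_\alpha/h_\alpha$. The drift of $F=e^{\pm\Im U}$ is therefore at most
\[
\sum_J\big(V_\alpha\cdot\nabla_\alpha F+3F\,\Im V_\alpha/h_\alpha\big).
\]
All coefficients are bounded, since $\Im Z\ge\eps$. By Lemma~\ref{weight}(a), $e^{-16kt}\int F\varpi$ is a supermartingale starting at $1$. Let $\tau$ be the first time at which one of these two supermartingales reaches $e^r$. Then $\p(\tau\le1)\le2e^{-r}$. Before $\tau$, Lemma~\ref{weight}(b) gives $|\Im U|\le CR$ whenever $h_\alpha\ge\eps$ and $|\zeta_\alpha|\le2L$ for all $\alpha$.

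Let $\Im s\ge1/N$. We have $|\xi_\alpha|\le\delta+8N/\delta$ and $\Im\xi_\alpha\ge\delta/N$. By \eqref{comp}, the region above contains the polydisc with center $(\xi_\alpha(s)-\ii\eps)_\alpha$ and radii $d_\alpha\Im s/8$. The gradient estimate of the appendix gives $\sum d_\alpha|\Delta_\alpha|\le CR/\Im s$. If $0<\Im s<1/N$, the norm bounds preceding the lemma give $\sum d_\alpha|\Delta_\alpha|\le8N/\Im s\le8/(\Im s)^2$. The lower half-disc follows by reflection.
\end{proof}

\subsection{The poles of $G$}
Let $t<\tau$. The function $G$ is meromorphic in the unit disc and has non negative imaginary part on $\C^+$. Its poles are thus real and simple, with polar parts $P/(\lambda-s)$ where $P\ge0$. Expanding $(H_t-Z_t(s))G(s)=I$ at $\lambda$ gives $PZ_t'(\lambda)P=P$. Repeating each pole according to the rank of $P$, we can write
\[
G(s)=\sum_{|\lambda_j|<3/4}\frac{e_je_j^\T}{\lambda_j-s}+G^{\rm r}(s),\qquad e_j^\T Z_t'(\lambda_j)e_j=1,
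\]
with real vectors $e_j$. By \eqref{comp}, $1/64\le e_j^\T Be_j\le4$. Put $\Delta_\alpha^{\rm r}=\tr A_\alpha(G^{\rm r}-\bM)$. We claim that
\begin{gather}
\#\{j:|\lambda_j|<3/4\}\le CR,\qquad\Big\|B^{1/2}\sum_je_je_j^\T B^{1/2}\Big\|\le C,\label{count}\\
d_\alpha|\Delta_\alpha^{\rm r}(s)|+\|B^{1/2}G^{\rm r}(s)B^{1/2}\|\le CR\qquad(|s|\le1/2).\label{reg}
\end{gather}
Note that $|\varrho^2-s^2|=2\varrho|\Im s|$ on the circle $|s|=\varrho$. Integrate $(\varrho^2-s^2)^2\sum_\alpha d_\alpha\Delta_\alpha(s)$ over this circle, with $\varrho=7/8$. The residue theorem and Lemma~\ref{rough} give
\[
\sum_{|\lambda_j|<\varrho}(\varrho^2-\lambda_j^2)^2e_j^\T Be_j\le CR,
\]
which proves the first bound. The second follows from $\sum_je_je_j^\T\le C\,\Im G(\ii/2)$. By the first bound and Lemma~\ref{rough}, the quantities in \eqref{reg} are at most $CR/|\Im s|^2$. They come from functions holomorphic in $|s|<3/4$. Multiplying these by $((5/8)^2-s^2)^2$ and applying the maximum principle gives \eqref{reg}.

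\subsection{A barrier}
Fix smooth monotone functions $\chi_0,\chi_1$ on $\R$, such that $\chi_0$ rises from $0$ to $1$ on $[0,\frac1{16}]$ and $\chi_1$ falls from $1$ to $0$ on $[\frac1{16},\frac18]$. Let $\psi=\chi_1+(8R)^{-1/2}$ and
\[
\phi(y)=\int_0^y\chi_0\psi^{-2}\qquad(y\le\tfrac14).
\]
Extend $\phi$ to a smooth non decreasing function that is constant on $[\frac5{16},\infty)$. Then $\phi(\frac14)\ge R$ and, for $\tilde y\le y\le\frac14$,
\begin{equation}\label{phi}
0\le\phi'(y)\le8R,\qquad0\le\phi'(y)-\phi'(\tilde y)\le C(y-\tilde y)(1+\phi'(y))(1+\phi(\tilde y)).
\end{equation}
Indeed, $\phi''$ is bounded up to $\frac1{16}$. Beyond that point,
\[
\psi(y)^{-2}-\psi(\tilde y)^{-2}\le C(y-\tilde y)\psi(y)^{-2}\psi(\tilde y)^{-1},
\]
and $\psi^{-1}\le C(1+\phi)$ because $(\psi^{-1})'\le C\psi^{-2}$.

Let $b_t\in[0,\frac18]$ be a smooth function, to be chosen below. Define
\[
f_t(\lambda)=\phi(\tfrac12-b_t-|\lambda|),\qquad y_j=\tfrac12-b_t-|\lambda_j|,\qquad\Psi_t=\sum_j\phi(y_j),\qquad S_t=\sum_j\phi'(y_j).
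\]
The function $f_t$ is smooth and supported in $[-\frac12,\frac12]$. There is no pole at time $0$, so $\Psi_0=0$. As long as $\Psi_t<R$, all $y_j$ are less than $\frac14$. In particular, $0$ is not a pole.

To compute $\ud\Psi$, we use the Helffer--Sj\"ostrand pairing $[f,\varphi]=\frac1\pi\int\bar\partial\tilde f(s)\varphi(s)\,\ud^2s$. Here $\tilde f$ is an almost analytic extension of $f$ of high order, supported in $|s|<5/8$. The pairing vanishes when $\varphi$ is holomorphic, and
\[
\Big[f,\frac{\varphi(s)}{\lambda-s}\Big]=f(\lambda)\varphi(\lambda)\ \ (\varphi\text{ holomorphic}),\qquad\Big[f,\frac1{(\lambda-s)(\lambda'-s)}\Big]=-\frac{f(\lambda)-f(\lambda')}{\lambda-\lambda'}.
\]
It also satisfies $[f,-\varphi']=[f',\varphi]$. Thus $\Psi_t=[f_t,-\partial_s\log\det(H_t-Z_t(s))]$, which is a smooth function of $(t,H_t)$. For non real $s$, \eqref{ito} gives
\[
\ud\log\det(H_t-Z_t(s))=\tr(G\,\ud H)-\frac12\sum_{\alpha\in J}\big(\Delta_\alpha\Delta_{-\alpha}+\tr A_\alpha GA_{-\alpha}G-m_\alpha m_{-\alpha}\big)\ud t.
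\]
The coefficients and their $s$-derivatives are bounded by deterministic multiples of a power of $1/|\Im s|$, so we may pair this identity with $f_t'$. We obtain
\begin{align*}
\ud\Psi={}&\ud\mathcal M-\dot b_tS\,\ud t+\frac12\sum_{j,l}c_{jl}\,\frac{f'(\lambda_j)-f'(\lambda_l)}{\lambda_j-\lambda_l}\,\ud t\\
&-\sum_jf'(\lambda_j)\sum_{\alpha\in J}\Big(e_j^\T A_\alpha e_j\,\Delta_{-\alpha}^{\rm r}(\lambda_j)+e_j^\T A_\alpha G^{\rm r}(\lambda_j)A_{-\alpha}e_j\Big)\ud t.
\end{align*}
The quotient is read as $f''(\lambda_j)$ when $\lambda_j=\lambda_l$, and
\begin{gather*}
\ud\mathcal M=\tr(X\,\ud H),\qquad X=\sum_jf'(\lambda_j)e_je_j^\T,\\
c_{jl}=\sum_{\alpha\in J}\big(e_j^\T A_\alpha e_j\;e_l^\T A_{-\alpha}e_l+e_j^\T A_\alpha e_l\;e_l^\T A_{-\alpha}e_j\big).
\end{gather*}

We estimate these terms before $\tau$ and while $\Psi<R$. We use repeatedly \eqref{omega}, the Cauchy--Schwarz inequality, $d_\alpha A_\alpha\le B$ and $\sum_\alpha d_\alpha e_j^\T A_\alpha e_j\le4$.
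\begin{itemize}
\item By \eqref{reg}, the second line is at most $C\omega RS\,\ud t$.
\item We have $0\le c_{jl}\le C\omega$. Pairs of poles of opposite signs contribute non positively. By \eqref{phi} and \eqref{count}, the other pairs contribute at most
\[
C\omega\sum_{j,l}(1+\phi'(y_j))(1+\phi(y_l))\,\ud t\le C\omega R(R+S)\,\ud t.
\]
\item The matrix $B^{1/2}XB^{1/2}$ has trace norm at most $CS$. By \eqref{count} and \eqref{phi}, it has operator norm at most $CR$. Hence $\ud\langle\mathcal M\rangle\le2\omega\tr(BXBX)\,\ud t\le C\omega RS\,\ud t$.
\end{itemize}
Altogether, for a universal $C_1$ that does not depend on the choice of $b$,
\[
\ud\Psi\le\ud\mathcal M+\big(C_1\omega R(R+S)-\dot b_tS\big)\ud t,\qquad\ud\langle\mathcal M\rangle\le C_1\omega RS\,\ud t.
\]
Take $b_t=2C_1R\int_0^t\omega$. If $\delta^2\gamma\ge16C_1R$, then $b_1\le\frac18$ and
\[
\Psi_t\le\mathcal M_t-\langle\mathcal M\rangle_t+R/16.
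\]
Since $e^{2(\mathcal M-\langle\mathcal M\rangle)}$ is a supermartingale, the continuous process $\Psi$ reaches $R$ before $\tau$ with probability at most $e^{-15R/8}\le e^{-r}$. So, outside an event of probability $3e^{-r}$, $H_t-Z_t(0)$ is invertible for all $t\in[0,1]$.\qed

\section{Proof of Theorem \ref{main}}

(i) Let $\hat F$ and $F$ be the distribution functions of $\hat\mu$ and $\mu$. As $\eta\downarrow0$, $-\frac1\pi\arg(\lambda-x-\ii\eta)$ tends to $\mathbf 1_{\lambda<x}+\frac12\mathbf 1_{\lambda=x}$. By Fatou's lemma, the bound of Proposition~\ref{P1} passes to this limit, and then to one-sided limits in $x$. It therefore holds, for each fixed $x$, for $n|\hat F(x)-F(x)|$ and for $n|\hat F(x-)-F(x-)|$.

Apply it at the quantiles $\inf\{x:F(x)\ge j/n\}$, $1\le j\le n$, with $r+\log(2n)$ in place of $r$. By monotonicity, the bound extends to all $x$ at the cost of $1/n$. Finally, $\log(2n)\le Ck\log(2n/k)$.

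(ii) By Proposition~\ref{P2},
\[
|1+zm_\mu(z)|\le\sqrt{p/n},\qquad|m_\mu'(z)|\le18(1+p/n)|z|^{-4/3}(\Im z)^{-2/3}.
\]
The second bound is integrable along vertical segments, which gives the continuous extension. Stieltjes inversion then gives the density, and the first bound gives the estimate on $\rho(x)$. With $d=x'-x$, integrating $m_\mu'$ along the path $x\to x+\ii d\to x'+\ii d\to x'$ yields
\[
|m_\mu(x')-m_\mu(x)|\le126(1+p/n)x^{-4/3}d^{1/3}.
\]

(iii) On distinct components of $(0,\infty)\setminus\sqrt\cS$, the number $n\mu((x^2,\infty))$ takes distinct integer values. So there are at most $n+1$ components. Let $\delta_0=C\sigma\sqrt{k(k\log N+r)}$ with $C$ large. In each component of length at least $2\delta_0$, apply Proposition~\ref{P3} at distance $\delta_0$ from each finite endpoint, with $r+\log(6n+6)$ in place of $r$. With probability at least $1-e^{-r}$, every $\sqrt\lambda$ then lies within $\delta_0$ of $\sqrt\cS\cup\{0\}$.

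Suppose that $x_0=\min\sqrt\cS>0$. If $x_0\ge2\delta_0$, the count at $x_0-\delta_0$ shows that all $n$ values $\sqrt\lambda$ exceed $x_0-\delta_0$. If $x_0<2\delta_0$, the interval $[0,\delta_0]$ lies within $2\delta_0$ of $x_0$. In all cases, $\dist(\sqrt\lambda,\sqrt\cS)\le2\delta_0$.\qed

\appendix
\section{Holomorphic functions on the half-plane}

We use three classical facts. If $f$ is holomorphic on $\C^+$ and $\Im f\ge0$, then $|f'(\zeta)|\le\Im f(\zeta)/\Im\zeta$ (Schwarz--Pick). For such $f$, $\Im f(\xi+\ii)\le C\Im f(\ii)$ when $\xi\in[-1,1]$ (Harnack). If $U$ is holomorphic on a polydisc of radii $\varrho_\alpha$ and $|\Im U|\le K$, then $\sum_\alpha\varrho_\alpha|\partial_\alpha U|\le2K$ at the center. The last fact follows from the one-variable gradient estimate on a suitable complex line.

\begin{lem}\label{desmooth}
Let $\varphi$ be holomorphic on $\C^+$ and continuous at $0$, with $\Im\varphi'\le0$. Then $f=\Im\varphi$ satisfies
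\[
|f(0)-2f(\ii)+f(2\ii)|\le C\big(f(\ii-1)-f(\ii+1)\big).
\]
\end{lem}

\begin{proof}
Write the Nevanlinna representation
\[
-\varphi'(s)=c+bs+\int\Big(\frac1{\lambda-s}-\frac\lambda{1+\lambda^2}\Big)\nu(\ud\lambda),\qquad c\in\R,\ b\ge0,\ \nu\ge0.
\]
For $0<\eps\le1$, the quantity $f(\ii\eps)-2f(\ii)+f(2\ii)+c\eps$ is the $\nu$-integral of
\[
\arg(\lambda-\ii\eps)-2\arg(\lambda-\ii)+\arg(\lambda-2\ii)+\frac{\eps\lambda}{1+\lambda^2}.
\]
This function is bounded, and its terms of order $1/\lambda$ cancel at infinity. Its modulus is thus at most $C/(1+\lambda^2)$, uniformly in $\eps$. On the other hand,
\[
f(\ii-1)-f(\ii+1)\ge\int\!\!\int_{-1}^1\frac{\ud\xi}{(\lambda-\xi)^2+1}\,\nu(\ud\lambda)\ge\frac1C\int\frac{\nu(\ud\lambda)}{1+\lambda^2}.
\]
Let $\eps\to0$.
\end{proof}

\end{document}
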